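\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}

\begin{document}

\title[Topological hyperbolicity for Todorov surfaces]{Topological hyperbolicity of base spaces of families of Kunev and quartic Todorov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the topological hyperbolicity conjecture of L\"u, Sun and Zuo for smooth families of Kunev surfaces and of quartic Todorov surfaces whose K3 quotients have the minimal number of nodes. These are classical examples of surfaces of general type whose period map has fibers of dimension two and three. We also show that the corresponding statement for their canonical models is false.
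\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fundamental group of a complex variety that parametrizes minimal surfaces. Following L\"u, Sun and Zuo \cite[Def.~1.2]{LSZ}, a quasi-projective variety $V$ is \emph{topologically hyperbolic} if, for every subvariety $W\subseteq V$ of positive dimension, the image in $\pi_1(V)$ of the fundamental group of the normalization of $W$ has exponential growth. Suppose that $V$ carries a smooth family of polarized manifolds with semiample canonical bundle, and that the moduli map is quasi-finite. Then $V$ is Brody hyperbolic, by \cite{VZ} and \cite{Deng}. It is conjectured that $V$ is also hyperbolic in this topological sense, and in particular that $\pi_1(V)$ grows exponentially; see \cite{LSZ} and \cite[Conj.~8.1.3]{Zuo}.

When the period map is non-constant, exponential growth follows from the structure of the monodromy group. The problem therefore lies along the fibers of the period map. L\"u, Sun and Zuo establish a weak form of the conjecture for surfaces of Kodaira dimension one without multiple fibers. To our knowledge, the literature contains no result for surfaces of general type with constant periods and non-ample canonical bundle.

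\subsection{Families of Todorov surfaces}
We treat the two simplest counterexamples to the Torelli theorem among regular surfaces of general type with $p_g>0$. They are due to Kynev \cite{Kynev} and Todorov \cite{Tod80}, \cite{Tod81}; see also \cite{Cat} and \cite{Mor}. Put
\[
\PP_4=\PP^3,\quad k_4=10,\qquad\qquad \PP_6=\PP(1,1,1,3),\quad k_6=9 .
\]

\begin{definition}\label{def:todorov}
Let $d\in\{4,6\}$. An \emph{ordinary Todorov surface of type $d$} is the minimal resolution $S$ of a normal surface $\bar S$, with at worst rational double points, which admits a finite double cover $\bar S\to Z$ of the following kind.
\begin{enumerate}
\item $Z$ is a surface of degree $d$ in the smooth locus of $\PP_d$. It has exactly $k_d$ singular points, all of them nodes.
\item The cover is branched exactly at the nodes and along a reduced curve $C=Z\cap\{\ell=0\}$, where $\ell$ is a form of degree one that vanishes at none of the nodes.
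\end{enumerate}
\end{definition}

Such an $S$ is minimal of general type, with canonical model $\bar S$ and with $p_g=1$, $q=0$. Type $6$ has $K_S^2=1$ and gives Kunev surfaces. Type $4$ has $K_S^2=2$, and here $Z$ may be taken to be a general quartic symmetroid. The word ``ordinary'' records that $Z$ has no further singular points, which is a condition on $Z$ alone. The holomorphic two-form of $S$ is pulled back from the K3 surface $Z$. Thus the periods stay constant when $\ell$ moves, in a family of dimension $2$ for Kunev surfaces and of dimension $3$ in the quartic case.

We call a family \emph{isotrivial} if all of its fibers over some dense Zariski open set are isomorphic.

\begin{theorem}\label{thm:main}
Let $f\colon X\to V$ be a smooth projective family of ordinary Todorov surfaces of type $d$, with $V$ smooth, connected and quasi-projective. Let $W\to V$ be a morphism from a smooth connected quasi-projective variety, over which the family is not isotrivial. Then the image of $\pi_1(W)\to\pi_1(V)$ contains a non-abelian free group.
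\end{theorem}

\begin{corollary}\label{cor:main}
If in addition $f$ is polarized and its moduli map is quasi-finite, then $V$ is topologically hyperbolic.
\end{corollary}

If every fiber has ample canonical bundle, then the curves $C$ form a smooth family, and their Hodge theory can be added to that of the surfaces. This is the setting of Usui's mixed period map \cite{Usui}. The difficulty in Theorem~\ref{thm:main} comes from the fibers that contain $(-2)$-curves. At such a fiber $f$ is smooth, but $C$ becomes singular. Its cohomology acquires infinite local monodromy, and so does not give a representation of $\pi_1(V)$.

This is a partial result, and we do not settle the conjecture in general. Our argument does not cover Todorov surfaces with $K^2\geq3$, the second family with $K^2=2$, or families in which $Z$ acquires additional singular points.

\subsection{Canonical models}
Rational double points are harmless in many questions about moduli. For the present question they are not.

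\begin{proposition}\label{prop:example}
There is a flat projective family of canonical models of ordinary Kunev surfaces, with quasi-finite moduli map, over the complement $V_0\subset\PP^2$ of nine lines in general position. Here $\pi_1(V_0)\simeq\ZZ^8$.
\end{proposition}

By Theorem~\ref{thm:main}, any finite cover of $V_0$ over which this family has a projective simultaneous resolution has a non-amenable fundamental group. A proof of the theorem must therefore use that the double points are resolved in the family.

\subsection{Outline of the argument}
The idea is to recover the moduli from the Hodge theory of an auxiliary cyclic cover. This is familiar from the work of Viehweg--Zuo \cite{VZ} on hyperbolicity and of Allcock--Carlson--Toledo \cite{ACT} on cubic surfaces. Such covers usually degenerate at points where the original family is smooth. The new point is to choose one whose monodromy at these points is trivial.

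(1) We cover the ambient threefold, rather than $S$ or $Z$. On the complement of $Z\cup\{\ell=0\}$ there is a rank one local system of order $2(d-1)$, whose monodromies around the two divisors have product $-1$. It is set up in \S\ref{ss:setup}.

(2) Near a point where the two divisors are tangent, we integrate out one variable. The two local monodromies then multiply, as in Euler's beta integral, or in the convolution of Kummer sheaves \cite{Katz}. What remains is the anti-invariant cohomology of the surface singularity $\bar S$. Since $f$ resolves this singularity in the family, the twisted cohomology of the threefold extends to a local system on all of $V$. This is done in \S\ref{ss:local} and \S\ref{ss:extension}.

(3) The local system comes from a log Calabi--Yau structure on the threefold, so it satisfies a local Torelli theorem. We prove this in \S\ref{ss:torelli}, by the argument used for log Calabi--Yau pairs in \cite[\S2]{Ambro}. Theorem~\ref{thm:main} then follows from standard results on monodromy groups.

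\section{Hodge-theoretic constructions}

\subsection{Basic set-up}\label{ss:setup}
Let $S$ be as in Definition~\ref{def:todorov}, and let $\sigma$ be the covering involution of $\bar S$. Then $\omega_{\bar S}^{2}$ is the pull-back of $\sO_Z(1)$, and
\[
h^0(\omega_{\bar S}^2)=K_S^2+2=h^0(\sO_Z(1)).
\]
So $\sigma$ acts trivially on $H^0(\omega_{\bar S})$ and on $H^0(\omega_{\bar S}^2)$. The square of the canonical section corresponds to $\ell$.

The involution $\sigma$ is the only non-trivial automorphism acting trivially on these two spaces. For $d=4$ this holds because the bicanonical map has degree two. For $d=6$ the bicanonical map has degree four, so the group of such automorphisms has order two or four. If the order were four, the group would induce the covering involution of $Z\to\PP^2$, which acts by $-1$ on the two-form. This is impossible.

Now let $f\colon X\to V$ be as in Theorem~\ref{thm:main}, and let $\rho\colon X\to\bar X$ be the morphism to the relative canonical model. The automorphism scheme of $\bar X$ over $V$ is finite and unramified. Its closed subgroup acting trivially on $f_*\omega_{X/V}$ and $f_*\omega^2_{X/V}$ has two points in each fiber. It is therefore generated by an involution $\sigma$ of $\bar X$. From now on $Z=\bar X/\sigma$ denotes the family of K3 surfaces, and a subscript denotes a fiber.

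We define a smooth projective morphism $p\colon P\to V$ of relative dimension three, and divisors on $P$, as follows.
\begin{itemize}
\item If $d=4$, put $P=\PP(f_*\omega_{X/V}^2)$. It contains $Z$ as a family of quartics. Put $I=0$.
\item If $d=6$, then $Z\to\PP(f_*\omega^2_{X/V})$ is a flat double cover. So $Z$ is a divisor in the total space of a line bundle, which is $\sO(3)$ on each fiber. Let $P$ be the projective completion of this total space, and $I$ the divisor at infinity.
\end{itemize}
In both cases the line subbundle $(f_*\omega_{X/V})^{2}\subset f_*\omega^2_{X/V}$ defines a divisor $H\subset P$, which is $\{\ell=0\}$ on each fiber. The divisors $H$ and $I$ are smooth over $V$ and meet transversally on each fiber. We have $Z\cap I=\emptyset$ and $P_v\smallsetminus(H_v\cup I_v)\simeq\mathbb A^3$. We write $C=Z\cap H$.

The divisor $Z-dH-2I$ is principal on each fiber, so its class is pulled back from a line bundle on $V$. Let $\widehat V\to V$ be the associated $\CC^*$-bundle. The map $\pi_1(\widehat V)\to\pi_1(V)$ has cyclic kernel, so it is injective on every non-abelian free subgroup. To prove Theorem~\ref{thm:main} we may therefore replace $V$ by $\widehat V$, and $W$ by $W\times_V\widehat V$. We assume from now on that there is a rational function $h$ on $P$ with
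\[
\operatorname{div}(h)=Z-dH-2I .
\]

Let $j\colon U=P\smallsetminus(Z\cup H\cup I)\hookrightarrow P$ be the inclusion, and put
\[
m=2(d-1).
\]
For a primitive $m$-th root of unity $\zeta$, let $\LL_\zeta$ be the pull-back under $h\colon U\to\CC^*$ of the rank one local system with monodromy $\zeta$. Its monodromies around $Z$, $H$ and $I$ are $\zeta$, $\zeta^{-d}$ and $\zeta^{-2}$. None of these is $1$, and
\begin{equation}\label{eq:minus}
\zeta\cdot\zeta^{-d}=-1 .
\end{equation}
We set
\[
\sL=j_!\LL_\zeta\qquad\text{and}\qquad \sR_\zeta=R^3p_*\sL .
\]
The sheaf $\sR_\zeta$ is constructible, its formation commutes with base change, and its stalk at $v$ is $H^3_c(U_v,\LL_\zeta)$.

\subsection{The local computation at a point of tangency}\label{ss:local}
Fix a holomorphic map $\Delta\to V$ from a disc with coordinate $t$, and pull back all of the above to $\Delta$. We write $\sL_0$ for the restriction of $\sL$ to $P_0$. The nearby and vanishing cycle functors of $t$ are denoted by $\psi$ and $\phi$. We use freely their compatibility with proper direct images, for which see \cite[Ch.~4]{Dimca}.

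\begin{lemma}\label{lem:local}
Let $x$ be a singular point of $C_0$.
\begin{enumerate}
\item The stalk and the costalk of $\sL_0$ at $x$ both vanish.
\item The monodromy acts trivially on the cohomology of the stalk $(\psi\sL)_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surfaces $Z_0$ and $H_0$ are smooth at $x$, and they are tangent there. We can thus choose coordinates $(a,b,z,t)$ centered at $x$ in which
\[
H=\{z=0\},\qquad Z=\{z=g(a,b,t)\}.
\]
The double cover $\bar X\to Z$ is then given over this chart by $w^2=g(a,b,t)$. We denote by $\bar x\in\bar X_0$ the point above $x$.

Let $D$ be a small closed disc in the $z$-line. Let $N$ be a neighborhood of the origin in the $(a,b,t)$-space, so small that $g(N)$ lies in the interior of $D$. Consider the proper map $\pi\colon N\times D\to N$. We first compute $R\pi_*\sL$.

Up to a unit, which has an $m$-th root, $h$ equals $(z-g)/z^d$. So the whole situation is the pull-back, by $u=g$, of the one in the $(u,z)$-plane defined by the function $(z-u)/z^d$. We compute the direct image in this model.
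\begin{itemize}
\item For $u=0$ the sheaf on $D$ is a local system extended by zero at the origin. It has no cohomology.
\item For $u\neq0$ it is a rank one local system extended by zero at two interior points. It has no cohomology in degrees $0$ and $2$, and its Euler characteristic is $-1$. So $H^1$ has dimension one.
\item The rotation $(u,z)\mapsto(e^{i\theta}u,e^{i\theta}z)$ realizes the loop around $u=0$. By \eqref{eq:minus}, the local system has monodromy $-1$ along the orbits of this rotation. Hence the monodromy on $H^1$ is $-1$.
\end{itemize}
The direct image in the model is therefore $\sS[-1]$, where $\sS$ is the anti-invariant part of the direct image of the constant sheaf under $w\mapsto u=w^2$. By proper base change,
\begin{equation}\label{eq:push}
R\pi_*\sL\simeq g^*\sS[-1].
\end{equation}
Here $g^*\sS$ is the $\sigma$-anti-invariant part of the direct image of $\CC_{\bar X}$ on $N$.

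Next we compare stalks at $x$ with stalks of the direct image. Suppose that the cohomology sheaves of a constructible complex on $D$ are local systems with monodromy $-1$ on $D\smallsetminus\{0\}$. The complex then has no cohomology on $D\smallsetminus\{0\}$, so its cohomology on $D$ equals both its stalk and its costalk at $0$. Let $\iota\colon D=\pi^{-1}(0)\hookrightarrow P_0$ be the inclusion. By \eqref{eq:minus}, this observation applies to $\iota^!\sL_0$ and to $\iota^*\psi\sL$. Together with \eqref{eq:push}, it gives two identifications, each up to a shift:
\begin{itemize}
\item the costalk of $\sL_0$ at $x$ is the anti-invariant part of the local cohomology $H^*_{\{\bar x\}}(\bar X_0,\CC)$;
\item the stalk $(\psi\sL)_x$, with its monodromy, is the anti-invariant part of $(\psi\,\CC_{\bar X})_{\bar x}$.
\end{itemize}

A rational double point is a quotient singularity. Its local cohomology is spanned by the orientation class, which $\sigma$ preserves. So the costalk vanishes. The stalk vanishes because $x\notin U$. This proves (1).

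Each fiber $\bar X_t$ is a rational homology manifold. Hence pull-back by the resolution $\rho_t$ is injective on the complex cohomology of every open subset of $\bar X_t$. It follows that the monodromy equivariant map
\[
(\psi\,\CC_{\bar X})_{\bar x}\longrightarrow(\psi\,R\rho_*\CC_X)_{\bar x}
=R\Gamma\big(\rho^{-1}(\bar x),\psi\,\CC_X\big)
\]
is injective on cohomology. Since $f$ is smooth, $\psi\,\CC_X=\CC_{X_0}$ with trivial monodromy. This proves (2).
\end{proof}

The last step is the one place where the smoothness of $f$ is essential.

\begin{lemma}\label{lem:clean}
For every $v\in V$, the natural map $H^3_c(U_v,\LL_\zeta)\to H^3(U_v,\LL_\zeta)$ is an isomorphism.
\end{lemma}

\begin{proof}
It is enough to show that the stalks of $Rj_*(\LL_\zeta|_{U_v})$ vanish at every point of $P_v\smallsetminus U_v$. There are three kinds of points.

At a normal crossing point of $Z_v+H_v+I_v$, the vanishing holds because the monodromy around each branch is non-trivial.

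At a node of $Z_v$, the local complement is that of a quadric cone. The monodromy along the orbits of the scaling action is $\zeta^2\neq1$, so again there is no cohomology.

At a singular point of $C_v$, the stalk is dual to the costalk of $j_!\LL_{\zeta^{-1}}$. The latter vanishes by Lemma~\ref{lem:local}, applied to a constant disc.
\end{proof}

\subsection{Extension to the whole base}\label{ss:extension}

\begin{proposition}\label{prop:extension}
There is a local system $\overline{\sR}_\zeta$ on $V$ that contains $\sR_\zeta$ as a subsheaf.
\end{proposition}

\begin{proof}
Let $V^\circ\subseteq V$ be a dense Zariski open set over which $\sR_\zeta$ is locally constant. Consider a disc $\Delta\to V$ that maps $\Delta\smallsetminus\{0\}$ into $V^\circ$. We claim that the monodromy on $(\sR_\zeta)_t$ is trivial, and that the specialization map $(\sR_\zeta)_0\to(\sR_\zeta)_t$ is injective.

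Let $\Sigma$ be the finite set of singular points of $C_0$. Near every point of $P_0\smallsetminus\Sigma$, the pair $(P,Z+H+I)$ is a product over $\Delta$. This is clear at the normal crossing points. Near a node of $Z_0$, the Morse lemma puts the equation of $Z$ in the form $a^2+b^2+c^2=e(t)$. All fibers have the same number of singular points, so $e=0$.

It follows that $\phi\sL$ is supported on $\Sigma$. By Lemma~\ref{lem:local}(1), there are no non-zero morphisms, of any degree and in either direction, between $\sL_0$ and a complex supported on $\Sigma$. The triangle
\[
\sL_0\longrightarrow\psi\sL\longrightarrow\phi\sL\xrightarrow{\ +1\ }
\]
therefore splits, and the monodromy preserves the decomposition
\[
\psi\sL=\sL_0\oplus\phi\sL .
\]
It is the identity on $\sL_0$. The stalk of $\phi\sL$ at $x\in\Sigma$ is $(\psi\sL)_x$, and the monodromy acts trivially on its cohomology by Lemma~\ref{lem:local}(2). Taking $H^3(P_0,-)$ proves the claim.

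Apply the claim to discs transversal to the divisorial components of $V\smallsetminus V^\circ$. Since $V$ is smooth, it shows that $\sR_\zeta|_{V^\circ}$ extends to a local system $\overline{\sR}_\zeta$ on $V$. This extension is the direct image of $\sR_\zeta|_{V^\circ}$, so adjunction gives a map $\sR_\zeta\to\overline{\sR}_\zeta$. Every point of $V$ is the center of a disc as above, and the specialization map factors through the stalk of $\overline{\sR}_\zeta$. The map is thus injective on all stalks.
\end{proof}

\section{Fundamental groups of base spaces}

\subsection{A local Torelli theorem}\label{ss:torelli}
Let $W\to V$ be as in Theorem~\ref{thm:main}, and pull back the constructions of \S\ref{ss:setup} to $W$. Choose a dense Zariski open set $W^\circ\subseteq W$ over which $(P,Z+H+I)$ has a simultaneous log resolution $\mu\colon Y\to P$. We take $\mu$ to be an isomorphism over the normal crossing locus. We denote by $E$ the reduced preimage of $Z+H+I$, a relative simple normal crossing divisor.

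Consider the cyclic cover $y^m=h$ of $U$. The third cohomology of its fibers forms a variation of mixed Hodge structure on $W^\circ$. Let $\mathbb H$ be the part on which a generator of the covering group acts with primitive $m$-th roots of unity as eigenvalues. It is defined over $\QQ$ and contains a monodromy invariant lattice. By Lemma~\ref{lem:clean}, it coincides with the corresponding part of the cohomology with compact supports. Hence it is pure of weight three and polarizable, and as a local system
\begin{equation}\label{eq:H}
\mathbb H\otimes\CC\simeq\bigoplus_{\zeta}\sR_\zeta|_{W^\circ},
\end{equation}
where $\zeta$ runs over the primitive $m$-th roots of unity.

\begin{proposition}\label{prop:torelli}
If the Hodge filtration of $\mathbb H$ is flat, then all fibers of $f$ over $W^\circ$ are isomorphic.
\end{proposition}

\begin{proof}
It suffices to prove this over a small disc $\Delta\to W^\circ$, with coordinate $t$.

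Normalize $Y$ in the cyclic cover. In the direct image of the structure sheaf, let $\sV$ be the eigensheaf of which $y$ is a rational section. It is a line bundle with a logarithmic connection, and its local generators have fractional vanishing order in $[0,1)$ along each component of $E$. The logarithmic de Rham complex of $\sV$ computes one eigenspace of $\mathbb H$ with its Hodge filtration, and the Hodge spectral sequence degenerates \cite[\S3]{EV}.

Choose relative affine coordinates $x_1,x_2,x_3$ on $P\smallsetminus(H\cup I)$, and consider the relative form
\[
\Omega=y\,h^{-1}\,dx_1\wedge dx_2\wedge dx_3 .
\]
The form $dx_1\wedge dx_2\wedge dx_3$ has a pole of order $d$ along $H$, and of order $2$ along $I$. So the orders of $\Omega$ along $Z$, $H$ and $I$ are $-\alpha$, $-\beta$ and $-\gamma$, where
\[
\alpha=1-\frac1m,\qquad\beta=\frac dm,\qquad\gamma=\frac2m .
\]
These three numbers lie in $(0,1)$. Moreover $\alpha+\beta=\frac32$.

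We claim that $(P_t,\alpha Z_t+\beta H_t+\gamma I_t)$ is log canonical. This is clear at the normal crossing points and at the nodes of $Z_t$. At a singular point of $C_t$, the curve $C_t$ has a simple singularity, because $\bar X_t$ has a rational double point. Hence $(Z_t,\frac12C_t)$ and $(H_t,\frac12C_t)$ are klt there. By inversion of adjunction \cite[Thm.~5.50]{KM}, the pairs
\[
\big(P_t,\ Z_t+\tfrac12H_t\big)\qquad\text{and}\qquad\big(P_t,\ \tfrac12Z_t+H_t\big)
\]
are log canonical near this point. The boundary $\alpha Z_t+\beta H_t$ is a convex combination of these two boundaries, and the claim follows.

Thus $\Omega$ has order at least $-1$ along every component of $E$. It is therefore a section of $\Omega^3_{Y/\Delta}(\log E)\otimes\sV$. It generates this line bundle outside the $\mu$-exceptional locus, since $\alpha,\beta,\gamma\in(0,1)$.

The derivative of the Hodge filtration, evaluated on $\Omega$, is the image of $\Omega$ under the connecting homomorphism of
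\begin{multline*}
0\to dt\wedge\Omega^2_{Y/\Delta}(\log E)\otimes\sV\to\Omega^3_Y(\log E)\otimes\sV\\
\to\Omega^3_{Y/\Delta}(\log E)\otimes\sV\to0 .
\end{multline*}
It vanishes by assumption. Since $\Delta$ is Stein, $\Omega$ lifts to a global section $\widetilde\Omega$ of $\Omega^3_Y(\log E)\otimes\sV$.

Outside the exceptional locus, $dt\wedge\widetilde\Omega$ generates $\Omega^4_Y(\log E)\otimes\sV$. On this open set there is thus a unique logarithmic vector field $\xi$ with $dt(\xi)=1$ whose contraction with $\widetilde\Omega$ is zero. We may view $\xi$ as a vector field on the complement of a subset of codimension at least two in $P$. By Hartogs' theorem it extends to $P$, and the extension is tangent to $Z$ and to $H$.

Since $p$ is proper, the flow of $\xi$ trivializes the triple $(P,Z,H)$ over $\Delta$, after shrinking $\Delta$. The cover $\bar X\to Z$ is \'etale away from $C$ and the nodes, so it is trivialized as well. The fibers of $\bar X$ are therefore isomorphic, and so are their minimal resolutions.
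\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use two standard facts about a polarizable variation of Hodge structure with an invariant lattice, on a smooth connected quasi-projective variety.
\begin{enumerate}
\item If the monodromy group is finite, then the Hodge filtration is flat. This follows from the theorem of the fixed part \cite[Thm.~7.22]{Schmid}.
\item The identity component of the Zariski closure of the monodromy group is semisimple; see \cite[Cor.~4.2.9]{Deligne} and \cite[\S7]{Schmid}.
\end{enumerate}

The family is not isotrivial over $W$. By Proposition~\ref{prop:torelli} and (1), the monodromy group $\Gamma$ of $\mathbb H$ is infinite. By (2) it is not virtually solvable. The Tits alternative \cite{Tits} then shows that $\Gamma$ contains a non-abelian free group.

By \eqref{eq:H} and Proposition~\ref{prop:extension}, $\mathbb H\otimes\CC$ is a local subsystem of the pull-back to $W^\circ$ of the local system $\bigoplus_\zeta\overline{\sR}_\zeta$ on $V$. Hence $\pi_1(W^\circ)\to\Gamma$ factors through the image of $\pi_1(W^\circ)$ in $\pi_1(V)$. A free subgroup of $\Gamma$ lifts to this image, which is contained in the image of $\pi_1(W)$.
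\qed

\subsection{Proof of Corollary~\ref{cor:main}}
Let $W$ be the smooth locus of a positive-dimensional subvariety of $V$. A regular surface has only countably many polarizations, and the moduli map is quasi-finite. So the family is not isotrivial over $W$. Since $W$ is an open subset of the normalization of the subvariety, Theorem~\ref{thm:main} shows that the image of the fundamental group of the normalization contains a non-abelian free group. This image is finitely generated, and hence has exponential growth.
\qed

\subsection{Proof of Proposition~\ref{prop:example}}
Choose general ternary cubic forms $F_1$ and $F_2$. They define smooth curves that meet transversally in nine points, no three of which are collinear. Let $V_0$ be the set of lines that contain none of these points. It is the complement of nine lines in general position in the dual plane, so $\pi_1(V_0)\simeq\ZZ^8$ by Zariski's theorem.

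As $V_0$ lies in an affine chart, we can choose an equation $\ell_v$ of the line $v$ that depends algebraically on $v\in V_0$. Give $w$ weight $1$, give $x=(x_0,x_1,x_2)$ weight $2$, and give $z_1,z_2$ weight $3$. Put
\[
\bar S_v=\{w^2=\ell_v(x),\ \ z_1^2=F_1(x),\ \ z_2^2=F_2(x)\}\subset\PP(1,2,2,2,3,3).
\]
These complete intersections form a flat family over $V_0$.

The quotient of $\bar S_v$ by $w\mapsto-w$ is the surface $z^2=F_1F_2$ in $\PP_6$, where $z=z_1z_2$. It has exactly nine nodes. The quotient map is branched at the nodes and along $\{\ell_v=0\}$. The surface $\bar S_v$ is singular only over points where the line is tangent to one of the cubics. The order of contact is two or three, so these singularities are of type $A_1$ or $A_2$. Thus $\bar S_v$ is the canonical model of an ordinary Kunev surface.

Finally, the bicanonical map of $\bar S_v$ is the projection to the $x$-plane, and its branch curve is $\{F_1F_2\,\ell_v=0\}$. An isomorphism $\bar S_v\simeq\bar S_{v'}$ therefore induces a projective transformation that preserves $\{F_1F_2=0\}$ and takes $v$ to $v'$. Only finitely many projective transformations preserve this curve, so the moduli map is quasi-finite.
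\qed

\begin{thebibliography}{Tod81}

\bibitem[ACT02]{ACT} D. Allcock, J. Carlson and D. Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. \textbf{11} (2002), 659--724.

\bibitem[Amb05]{Ambro} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[Cat79]{Cat} F. Catanese, \emph{Surfaces with $K^2=p_g=1$ and their period mapping}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Del71]{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Den18]{Deng} Y. Deng, \emph{On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties}, with an appendix by D. Abramovich, arXiv:1806.01666.

\bibitem[Dim04]{Dimca} A. Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

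\bibitem[EV92]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Kat96]{Katz} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton Univ. Press, 1996.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kyn77]{Kynev} V. Kynev, \emph{An example of a simply connected surface of general type for which the local Torelli theorem does not hold}, C. R. Acad. Bulgare Sci. \textbf{30} (1977), 323--325.

\bibitem[LSZ21]{LSZ} X. L\"u, R. Sun and K. Zuo, \emph{Topological hyperbolicity of moduli spaces of elliptic surfaces}, arXiv:2103.12490.

\bibitem[Mor88]{Mor} D. Morrison, \emph{On the moduli of Todorov surfaces}, in Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya, 1988, 313--355.

\bibitem[Sch73]{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

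\bibitem[Tit72]{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Tod80]{Tod80} A. Todorov, \emph{Surfaces of general type with $p_g=1$ and $(K,K)=1$. I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 1--21.

\bibitem[Tod81]{Tod81} A. Todorov, \emph{A construction of surfaces with $p_g=1$, $q=0$ and $2\leq(K^2)\leq8$. Counterexamples of the global Torelli theorem}, Invent. Math. \textbf{63} (1981), 287--304.

\bibitem[Usu83]{Usui} S. Usui, \emph{Variation of mixed Hodge structures arising from family of logarithmic deformations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 91--107.

\bibitem[VZ03]{VZ} E. Viehweg and K. Zuo, \emph{On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds}, Duke Math. J. \textbf{118} (2003), 103--150.

\bibitem[Zuo22]{Zuo} K. Zuo, \emph{Hodge theory and Higgs bundle on moduli spaces of smooth varieties with semi-ample canonical line bundles, negativity and hyperbolicity}, arXiv:2201.08015.

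\end{thebibliography}

\end{document}
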